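# Every real nilpotent orbit is symplectically induced: a symplectic Kostant–Sekiguchi homeomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostant showed that a minimal nilpotent coadjoint orbit of a real simple Lie group is symplectically induced from a coadjoint orbit of the maximal compact subgroup. We extend this to every nilpotent orbit of every real semisimple group. The base is the projectivized Kostant–Sekiguchi partner with its Fubini–Study form. Moreover, the symplectomorphisms for the different orbits can be chosen to form a single equivariant homeomorphism of nilpotent cones. The main tool is a Moser theorem for stratified Kähler forms whose potentials are only continuous across strata.

## 1. Results

Let $G$ be a connected real semisimple Lie group with finite centre, $\mathfrak g=\mathfrak k+\mathfrak p$ a Cartan decomposition, and $K$ the corresponding maximal compact subgroup. Identify $\mathfrak g^*$ with $\mathfrak g$ by a positive multiple $B$ of the Killing form. Let $|\cdot|$ be the Hermitian norm on $\mathfrak g_{\mathbb C}$ defined by $-B$ on $\mathfrak u=\mathfrak k+i\mathfrak p$.

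Let $\mathcal N_{\mathbb R}\subset\mathfrak g$ and $\mathcal N_{\mathfrak p}\subset\mathfrak p_{\mathbb C}$ be the nilpotent cones. The Kostant–Sekiguchi correspondence [S] is a bijection $O\leftrightarrow E$ between the finitely many $G$-orbits in $\mathcal N_{\mathbb R}$ and the $K_{\mathbb C}$-orbits in $\mathcal N_{\mathfrak p}$. We normalize it as in [Ko, (2.39)].

The Kirillov–Kostant–Souriau (KKS) form on $O$ is $d\lambda$, and the flat Kähler form on $\mathfrak p_{\mathbb C}=\{a+ib: a,b\in\mathfrak p\}$ is $d\lambda_0$, where
$$\lambda_x([\xi,x])=B(x,\xi),\qquad \lambda_0=\tfrac12\big(B(a,db)-B(b,da)\big).$$
If $L\to X$ is a prequantum circle bundle with connection form $\alpha_L$, Kostant's *symplectic induction* of $X$ is $(L\times\mathbb R_{>0},\,d(r\alpha_L))$.

### Previous results

* Kostant [Ko, Theorem 3.10] proved, for simple $\mathfrak g$ and **minimal** $O$, that $O$ is the symplectic induction of the coadjoint $K$-orbit $\mathbb P(E)$. His proof uses the transitivity of $K\times\mathbb R_{>0}$ on $O$.
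* For every $O$, Vergne [V1] used Kronheimer's instantons [Kr] to construct a $K$-equivariant diffeomorphism $O\to E$; see also [SV]. Brylinski [Br] showed that it makes $O$ a Kähler cone. The metric is the instanton metric, which is in general not explicit and does not reduce to the Fubini–Study metric on $\mathbb P(E)$.
* Some invariants of the two sides have been matched. Vergne [V2] proved for complex $G$ that the KKS and flat Liouville measures have the same pushforward to $\mathfrak k^*$. King [Ki] matched rank and complexity.
* For **classical** $\mathfrak g$, Chen and Nadler [CN] constructed an equivariant homeomorphism $\mathcal N_{\mathbb R}\to\mathcal N_{\mathfrak p}$ that is real analytic on orbits. Their theorem does not compare the KKS and flat forms.

### New results

**Theorem A.** *For every $G$ there is a $K$-equivariant homeomorphism $\Phi:\mathcal N_{\mathbb R}\to\mathcal N_{\mathfrak p}$ such that:*

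1. *$\Phi(tx)=\sqrt t\,\Phi(x)$ for $t>0$;*
2. *$\Phi$ maps each orbit $O$ diffeomorphically onto its partner $E$, and $\Phi^*\lambda_0=\lambda$ on $O$;*
3. *if $\Phi(x)=a+ib$, then the $\mathfrak k$-component of $x$ is $[b,a]$.*

**Corollary.** *Every nonzero nilpotent coadjoint orbit $O$ is $K$-equivariantly symplectomorphic to the symplectic induction of $\mathbb P(E)$, taken with the Fubini–Study form and the Hopf circle bundle. The linear action of $K$ on $\mathcal N_{\mathfrak p}$ extends to a continuous action of $G$ that is smooth, transitive and Hamiltonian for the flat form on each $K_{\mathbb C}$-orbit.*

For minimal $O$, the first assertion is Kostant's theorem. To my knowledge, Theorem A is new in three respects:

* it identifies the KKS and flat forms for an arbitrary nilpotent orbit;
* it does so continuously across all orbit closures at once;
* it gives a homeomorphism of the cones in exceptional types.

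Since $\Phi$ intertwines the moment maps, it also gives Vergne's equality of measures for all real $G$. The map $\Phi$ depends on choices, and we do not claim that it is real analytic on orbits.

Sections 2–4 prove a general Moser theorem, Theorem B. Section 5 verifies its hypotheses for the instanton potential. The proof uses Moser's method [M], Verdier's rugose vector fields [Ve], and Richberg's regularized maxima (see [D, I.5.E]). The alternation in Lemma 2 is in the spirit of the exhaustion arguments of [EG].

## 2. A stratified Moser theorem

Let a compact connected group $K$ act unitarily on a Hermitian space $V$, and put $\mathbb P=\mathbb P(V)$. "Invariant" means $K$-invariant. Set
$$d^cf=-\tfrac12\,df\circ J,\qquad Q(f)=df\wedge d^cf\ge0 .$$
The form $\alpha=d^c\log|v|^2$ is the standard connection on the unit sphere, and $d\alpha$ descends to the Fubini–Study form $\omega$. We omit pullbacks from $\mathbb P$ in the notation. For $A\subset\mathbb P$, let $\hat A$ be its preimage in the unit sphere.

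Let $Y\subset\mathbb P$ be a closed union of finitely many $K_{\mathbb C}$-orbits $S_1,\dots,S_m$, ordered by increasing dimension. Then $Y_j=S_1\cup\dots\cup S_j$ is Zariski closed, and $S_j$ is a closed complex submanifold of $\mathbb P\setminus Y_{j-1}$. Here $Y_0=\emptyset$.

For a function $u$ that is smooth on each orbit, put
$$\alpha_u=\alpha+d^cu,\qquad \omega_u=\omega+dd^cu .$$
For $0<c\le1$, call $u$ *$c$-positive* if
$$\omega_u\ge c\,(\omega+Q(u))\quad\text{on each orbit.}$$
A *potential* is a continuous invariant function on $Y$ that is smooth on each orbit and $c$-positive for some $c$.

A homeomorphism of $\hat Y$ is *admissible* if it is $K\times U(1)$-equivariant and restricts to a diffeomorphism of each $\hat S_j$. Write $u\sim u'$ if some admissible $F$ satisfies $F^*\alpha_{u'}=\alpha_u$ on every $\hat S_j$. This is an equivalence relation.

**Theorem B.** *Every potential $u$ satisfies $0\sim u$.*

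For $Z=Y_j$, a function is *smooth off $Z$* if its restriction to $Y\setminus Z$ extends smoothly to $\mathbb P\setminus Z$. This is a local condition. Invariant functions have invariant extensions, by averaging.

We use four elementary tools.

**(T1) Perturbation.** Adding constants and taking convex combinations preserve $c$-positivity. If $u$ is $c$-positive and
$$Q(\tau)\le dd^c\tau+\tfrac c2\,\omega, \tag{1}$$
then $u+\tau$ is $c/2$-positive, because $Q(u+\tau)\le2Q(u)+2Q(\tau)$. Condition (1) holds when $\tau$ is $C^2$-small.

**(T2) Small functions.** On a $K$-manifold there is a positive smooth invariant function that, together with its first two derivatives, is smaller than any prescribed function locally bounded below by positive constants. Take $\sum\epsilon_n\theta_n$, where $(\theta_n)$ is an invariant locally finite partition of unity with compact supports and the $\epsilon_n$ are small.

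**(T3) Regularized maximum.** Fix an even smooth probability density $\vartheta$ supported in $[-1,1]$. For functions $p,q$ and $\eta>0$ put
$$\max\nolimits_\eta(p,q)=\int\max(p+t\eta,q)\,\vartheta(t)\,dt .$$
This is smooth in $(p,q,\eta)$ and lies between $\max(p,q)$ and $\max(p,q)+\eta$. It equals $p$ where $p\ge q+\eta$, and $q$ where $q\ge p+\eta$.

It is $c$-positive if $u_1=p+\eta$, $u_2=p-\eta$ and $u_3=q$ are. Indeed, it has the form $M(u_1,u_2,u_3)$, where $M$ is convex and its partial derivatives $M_i\ge0$ sum to $1$. Therefore
$$\omega_M\ge\sum M_i\,\omega_{u_i}\ge c\Big(\omega+\sum M_iQ(u_i)\Big)\ge c\,(\omega+Q(M)).$$

**(T4) Barrier.** Let $Z=Y_j$ with $1\le j<m$. For large $d$, choose an orthonormal basis $(P_i)$ of the homogeneous polynomials of degree $d$ vanishing on $Z$. Their common zero set is $Z$. Put
$$\psi_0=\tfrac1d\log\frac{\sum|P_i(v)|^2}{|v|^{2d}}-\text{const}\le-1,\qquad \psi=-\log(-\psi_0).$$
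Then $\psi:\mathbb P\setminus Z\to(-\infty,0]$ is smooth, invariant and proper. Since $dd^c\psi_0\ge-\omega$, we have $dd^c\psi\ge Q(\psi)-\omega$. Consequently $\tau=\chi(\psi)$ satisfies (1) whenever $\chi$ is smooth and convex with $0\le\chi'\le c/2$.

## 3. Compactly supported changes of potential

**Lemma 1.** *Let $Z=Y_j$ with $0\le j<m$, and let $\Omega\subset\mathbb P\setminus Z$ be open and invariant. Let $\varphi$ and $\varphi+f$ be invariant $c$-positive functions on $Y\setminus Z$, smooth off $Z$. Suppose $f$ is locally constant outside a compact subset of $\Omega$. Then there is an admissible $F$, equal to the identity outside a compact subset of $\hat\Omega$, such that $F^*\alpha_{\varphi+f}=\alpha_\varphi$ over $Y\setminus Z$ and*
$$|F(v)-v|\le\sqrt{\operatorname{osc}(f)/c},\qquad \operatorname{osc}(f)=\sup f-\inf f. \tag{2}$$

The Moser fields on different orbits need not fit together continuously. We correct them by Hamiltonians supported in thin tubes.

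**Proof.** We may assume $\operatorname{osc}(f)>0$. Extend $\varphi$ and $f$ invariantly to $\mathbb P\setminus Z$; the oscillation still refers to $Y\setminus Z$. For $s\in[0,1]$ put $\varphi_s=\varphi+sf$, $\omega_s=\omega_{\varphi_s}$ and $\alpha_s=\alpha_{\varphi_s}$.

Multiplying $-d^cf$ by a cutoff gives an invariant form $\beta_j$, compactly supported in $\Omega$, that restricts to $-d^cf$ on each orbit in $Y\setminus Z$. Fix a compact neighbourhood $C_0\subset\Omega$ of its support, and a small $\epsilon\le\frac12$. For $\xi\in\mathfrak k_{\mathbb C}$, let $\xi_{\mathbb P}$ be the induced real vector field. The objects below depend smoothly on $s$, and all estimates are uniform in $s$.

*Step 1: construction of the field.* We proceed through $n=j+1,\dots,m$. Given an invariant form $\beta_{n-1}$, smooth on $\mathbb P\setminus Y_{n-1}$, define a tangent field $X$ on $S_n$ by
$$\iota_X\omega_s=\beta_{n-1}\quad\text{on }TS_n .$$
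The ambient covector $\nu=\iota_X\omega_s-\beta_{n-1}$ is conormal to $S_n$. On $C_0$ the form $\omega_s$ is bounded, and on $TS_n$ it is at least $c\,\omega$. Hence $|X|+|\nu|\le C|\beta_{n-1}|$ there.

Write points near $S_n$ as $y=\exp_xz$, with $z$ normal to $S_n$ at $x$. Fix a cutoff $\zeta$ equal to $1$ near $0$ and supported in $[0,1)$. For a small positive smooth invariant function $r$ on $S_n$, put
$$\ell(y)=\nu_x(z),\qquad H_n(y)=\zeta\big(|z|/r(x)\big)\,\ell(y).$$
Extended by zero, $H_n$ is smooth on $\mathbb P\setminus Y_{n-1}$. Along $S_n$ it satisfies $H_n=0$ and $dH_n=\nu$.

Let $e(x)=\epsilon\min(1,\operatorname{dist}(x,Y_{n-1}))$, the distance to the empty set being $+\infty$. We can choose $r\le e$ so that, on the tube $|z|\le r(x)$,
$$|H_n|\le e(x),\qquad |dH_n|\le C|\nu_x|+e(x),\qquad |dH_n(\xi_{\mathbb P})|\le e(x)|\xi|, \tag{3}$$
where $C$ depends only on $\zeta$. To see this, write
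$$dH_n=\zeta\,d\ell+\zeta'\,\frac{\ell}{r}\Big(d|z|-\frac{|z|}{r}\,dr\Big).$$
Here $|\ell|\le r|\nu_x|$ and $|d\ell|\le|\nu_x|+O(r)$. Since $\xi_{\mathbb P}$ is tangent to $S_n$, both $d\ell(\xi_{\mathbb P})$ and $d|z|(\xi_{\mathbb P})$ are $O(r|\xi|)$. The implied constants are locally bounded in $x$. So (3) holds once $r$ and $|dr|$ are small enough, which (T2) allows.

Set $\beta_n=\beta_{n-1}+dH_n$ and continue. Finally, define $H=\sum_{j<l<n}H_l$ on $S_n$. Each step enlarges the support by distance at most $\epsilon$, so all supports stay in $C_0$ for small $\epsilon$. On every orbit in $Y\setminus Z$ we obtain
$$\iota_X\omega_s=-d^cf+dH,\quad |X|\le L,\quad |H|\le m\epsilon,\quad |dH(\xi_{\mathbb P})|\le m\epsilon|\xi|, \tag{4}$$
with $L$ independent of $\epsilon$.

*Step 2: behaviour near a smaller orbit.* Fix $\epsilon$ and a point $x_0\in S_i$, $i>j$. Put $\delta=\operatorname{dist}(\cdot,S_i)$. Only orbits $S_n$ with $n\ge i$ come near $x_0$.

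The fields $\xi_{\mathbb P}$ span $TS_i$. So near $x_0$ some combination $\tilde X$ of them, with smooth coefficients, equals $X$ on $S_i$. The field $\tilde X$ is tangent to every orbit. The smooth ambient form $\iota_{\tilde X}\omega_s-\beta_i$ vanishes at the points of $S_i$, so it is $O(\delta)$.

We claim that, near $x_0$ and for each $n>i$,
$$|X-\tilde X|+|\nu|=O(\delta)\ \text{ on }S_n,\qquad |H_n|+|dH_n|=O(\delta)\ \text{ off }Y_{n-1}.$$
Assume this for the indices between $i$ and $n$. Then $\iota_{\tilde X}\omega_s-\beta_{n-1}=O(\delta)$ along $S_n$. Restricting to $TS_n$ and using $\omega_s\ge c\,\omega$ gives $X-\tilde X=O(\delta)$, and hence $\nu=O(\delta)$.

If $y=\exp_xz$ lies in the tube around $S_n$, then $\operatorname{dist}(x,y)\le e(x)\le\delta(x)/2$. Thus $\delta(x)\le2\delta(y)$, and $x$ is near $x_0$ when $y$ is. Now (3) gives the second estimate, proving the claim.

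*Step 3: the flow.* Lift $X$ to the $K\times U(1)$-invariant field $\hat X$ with $\alpha_s(\hat X)=-H$, and put $\hat X=0$ on $\hat Z$. By Step 2, near each point of $\hat S_i$ this field differs by $O(\operatorname{dist}(\cdot,\hat S_i))$ from a smooth ambient field tangent to $\hat S_i$. In particular, locally,
$$|\hat X(v')-\hat X(v)|\le C|v'-v|\qquad(v\in\hat S_i,\ v'\in\hat Y). \tag{5}$$

Trajectories have bounded speed. A trajectory in $\hat S_n$ could therefore cease to exist only by converging to a point of some $\hat S_i$ with $j<i<n$. Near such a point its distance $\delta$ to $\hat S_i$ satisfies $|\dot\delta|\le C\delta$, which rules this out. So the flow exists on $[0,1]$ on every stratum, in both time directions. By (5) and Gronwall's inequality, the flow and its inverse are continuous on $\hat Y$.

Thus the time-one map $F$ is admissible. On each stratum over $Y\setminus Z$,
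$$\mathcal L_{\hat X}\alpha_s+\partial_s\alpha_s=\iota_X\omega_s-dH+d^cf=0,$$
so $F^*\alpha_{\varphi+f}=\alpha_\varphi$.

*Step 4: displacement.* Suppose (2) fails for a sequence $\epsilon\to0$, and choose trajectories on which it fails. By (4) they are uniformly Lipschitz. A subsequence converges uniformly, with derivatives converging weak-$*$, to a Lipschitz curve $\gamma$ in $\hat Y\cap\hat C_0$. It satisfies $|\gamma(1)-\gamma(0)|^2\ge\operatorname{osc}(f)/c$.

Let $y$ be the projection of $\gamma$ to $Y$. The relations below are affine in the velocity and have continuous coefficients. By (4) they hold up to $O(\epsilon)$ along the chosen trajectories. Hence, for almost every $s$,
$$\omega_s(\dot y,\xi_{\mathbb P})=-d^cf(\xi_{\mathbb P})\quad\text{for all }\xi\in\mathfrak k_{\mathbb C},\qquad \alpha_s(\dot\gamma)=0 .$$

For almost every $s$, the vector $\dot y(s)$ is tangent to the orbit $S_n$ containing $y(s)$. Indeed, this holds at each point of differentiability that is not isolated in $y^{-1}(S_n)$, and isolated points are countable. We may therefore take $\xi_{\mathbb P}=J\dot y$ at $y(s)$, which gives
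$$\omega_s(\dot y,J\dot y)=-\tfrac12\,df(\dot y).$$
Also $\alpha(\dot\gamma)=-d^c\varphi_s(\dot y)$. By $c$-positivity,
$$|\dot\gamma|^2=\tfrac12\omega(\dot y,J\dot y)+\alpha(\dot\gamma)^2\le\tfrac12\big(\omega+Q(\varphi_s)\big)(\dot y,J\dot y)\le-\frac{df(\dot y)}{4c}.$$
Integrating gives $|\gamma(1)-\gamma(0)|^2\le\operatorname{osc}(f)/(4c)$, a contradiction. ∎

## 4. Proof of Theorem B

**Lemma 2.** *Let $Z=Y_j$ with $1\le j<m$. If two potentials $\varphi,\varphi'$ are smooth off $Z$ and agree on $Z$, then $\varphi\sim\varphi'$.*

**Proof.** Let both be $c$-positive, and let $\psi$ be the barrier for $Z$.

*One transition.* Given $\epsilon>0$, every sufficiently negative $r$ has $|\varphi-\varphi'|<\epsilon$ on $Y\cap\{\psi\le r\}$. Fix such an $r$. Choose a smooth $\kappa\le0$ with $\kappa(t)=0$ for $t\ge r-1$ and $\kappa(t)=t$ for $t\le r-2$.

For small $\delta>0$, the function $\tau=\delta\kappa(\psi)$ satisfies (1). On the compact set $\{\psi\ge r-2\}$ this follows from $C^2$-smallness, and elsewhere from (T4). On $Y\setminus Z$ define
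$$w=\begin{cases}\varphi,&\psi>r-1,\\ \max_\epsilon(\varphi+\tau,\ \varphi'-2\epsilon),&\psi<r.\end{cases}$$
The formulas agree on the overlap. The function $w$ is invariant, smooth off $Z$ and $c/2$-positive, and $|w-\varphi|\le3\epsilon$. Since $\tau\to-\infty$ at $Z$, we have $w=\varphi'-2\epsilon$ near $Z$.

*Infinitely many transitions.* Perform such transitions successively with $\epsilon=2^{-n}$, $n\ge1$. At each step interchange the roles of $\varphi$ and $\varphi'$ and carry along the additive constant. Start each transition at a value of $\psi$ at least $3$ below the end of the previous one.

The result is an invariant $c/2$-positive function $w$, smooth off $Z$, with
$$w-\varphi\longrightarrow-\sum_{n\ge1}2^{1-n}=-2\quad\text{at }Z.$$
So $w$ extends to a potential equal to $\varphi-2$ on $Z$. Each of $w-\varphi$ and $w-\varphi'$ is constant on each member of an infinite sequence of collars approaching $Z$. We show that $\varphi\sim w$. The same argument gives $\varphi'\sim w$.

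Put $f=w-\varphi$. It is constant on disjoint collars $Y\cap\{|\psi-s_n|\le1\}$, where $s_1>s_2>\cdots\to-\infty$. Put $s_0=+\infty$ and
$$\Omega_n=\{s_{n+1}<\psi<s_n\}\qquad(n\ge0).$$
Let $f_n$ equal $f$ on $Y\cap\Omega_n$, extended on each side by the constant value of $f$ on the adjacent collar. Then $\varphi+f_n$ is smooth off $Z$ and $c/2$-positive, and $\operatorname{osc}(f_n)\to0$.

Lemma 1 gives admissible maps $F_n$, compactly supported in $\hat\Omega_n$, whose displacements tend to $0$. Define $F=F_n$ over $\Omega_n$ and $F=\mathrm{id}$ elsewhere. This is a bijection of the compact space $\hat Y$. It is continuous away from $\hat Z$, and the displacement bound gives continuity at $\hat Z$. Thus $F$ is admissible and $F^*\alpha_w=\alpha_\varphi$. ∎

**Lemma 3.** *Let $1\le j<m$, and let $\varphi$ be a potential smooth off $Y_j$. There is a potential $\varphi'$, smooth off $Y_{j-1}$, that agrees with $\varphi$ on $Y_j$.*

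**Proof.** Let $\varphi$ be $c$-positive. Put $S=S_j$, $U=\mathbb P\setminus Y_{j-1}$ and $e=\min(1,\operatorname{dist}(\cdot,Y_{j-1}))$.

*A smooth extension near $S$.* Extend $\varphi|_S$ to a smooth invariant function $q_0$ on $U$. Near $S$ put
$$q=q_0+\Lambda\operatorname{dist}(\cdot,S)^2,$$
with $\Lambda$ positive, smooth and invariant. At $x\in S$ the added term has zero differential. Its $dd^c$ is $\Lambda(x)$ times a semipositive form with kernel $T_xS$. The form $\omega_{q_0}-\frac c2(\omega+Q(q_0))$ is positive on $T_xS$.

For a sufficiently large function $\Lambda$, it follows that $\omega_q\ge\frac c2(\omega+Q(q))$ on an invariant neighbourhood $W\subset U$ of $S$. Shrink $W$ so that $|q-\varphi|<e$ on $W\cap Y$.

*Raising $\varphi$ above $q$.* Let $\psi$ be the barrier for $Y_j$, and put
$$\mu(t)=\sup\{|q-\varphi|(y):\ y\in(W\cap Y)\setminus S,\ \psi(y)\le t\},$$
with $\sup\emptyset=0$. Then $\mu$ is nondecreasing and $\mu\le1$. Also $\mu(t)\to0$ as $t\to-\infty$, by continuity at points of $S$ and by the bound $e$ at points of $Y_{j-1}$.

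Choose $0=t_0>t_1>\cdots\to-\infty$ with $\mu(t_n)\le2^{-n}$. Choose $0<\delta_n\le c/8$ with $\exp(\delta_nt_{n+1})>\frac12$. The function
$$\chi(t)=\sum_{n\ge0}2^{1-n}\exp(\delta_nt),\qquad t\le0,$$
is smooth and convex. It satisfies $0\le\chi'\le c/2$, $\chi(-\infty)=0$ and $\chi>\mu$.

By (T4) and (T1), $p=\varphi+\chi(\psi)$ extends to a $c/2$-positive potential equal to $\varphi$ on $Y_j$. It is smooth off $Y_j$, and $p>q$ on $(W\cap Y)\setminus S$.

*Gluing.* Take an invariant open neighbourhood $W'$ of $S$ whose closure in $U$ lies in $W$. By (T2), choose an invariant smooth $\eta$ on $U$ such that:

* $0<\eta\le e$;
* $3\eta<p-q$ on $Y\cap\partial W'$, the boundary being taken in $U$;
* $p-\eta$ and $p-3\eta$ are $c/4$-positive.

Define
$$\varphi'=\begin{cases}\max_\eta(p-2\eta,\ q)&\text{on }Y\cap W',\\ p-2\eta&\text{on }(Y\cap U)\setminus W',\\ \varphi&\text{on }Y_{j-1}.\end{cases}$$
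The first two formulas agree near $Y\cap\partial W'$. Near $S$ we have $p-q<\eta$, so $\varphi'=q$ there. Hence $\varphi'$ is smooth off $Y_{j-1}$ and equals $\varphi$ on $Y_j$. It is continuous at $Y_{j-1}$ because $|\varphi'-p|\le2\eta$. It is $c/4$-positive by (T3). ∎

**Proof of Theorem B.** The potential $u_{m-1}=u$ is smooth off $Y_{m-1}$, since $S_m$ is a closed submanifold of $\mathbb P\setminus Y_{m-1}$. Lemma 3 successively gives potentials $u_{m-2},\dots,u_0$, with $u_{j-1}$ smooth off $Y_{j-1}$ and equal to $u_j$ on $Y_j$. Lemma 2 gives $u_{j-1}\sim u_j$. Finally, Lemma 1 with $Z=\emptyset$ and $\Omega=\mathbb P$ gives $0\sim u_0$. ∎

## 5. The nilpotent cones

### 5.1. Quoted results

Each nilpotent $K_{\mathbb C}$-orbit $E$ is stable under $\mathbb C^*$. It is a connected component of the intersection of $\mathfrak p_{\mathbb C}$ with a complex adjoint orbit (see [Bie, §3]).

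Consider Nahm's equations on $\mathfrak u^3$:
$$\dot T_1=-[T_2,T_3]\quad\text{and cyclic permutations}.$$
Let $\mathcal M$ be the set of initial values $T=T(0)$ for which the solution exists on $[0,\infty)$ and $sT(s)$ has a limit $\sigma$ as $s\to\infty$.

**(F1)** (Kronheimer [Kr]; for the half-line formulation see [Biq] and [Bie, §2].) The map $T\mapsto T_2+iT_3$ is a bijection from $\mathcal M$ onto the nilpotent cone of $\mathfrak g_{\mathbb C}$, and $T_2+iT_3$ is conjugate to $\sigma_2+i\sigma_3$. The preimage of each orbit is a hyperkähler manifold. A tangent vector is represented by a solution $t=(t_0,t_1,t_2,t_3)$ of
$$\dot t_0+\sum_{i=1}^3[T_i,t_i]=0,\qquad \dot t_1+[t_0,T_1]+[t_2,T_3]+[T_2,t_3]=0\quad\text{(and cyclically)}.$$
Its squared length is $\int_0^\infty|t|^2ds$, and the corresponding variation of $T_i(0)$ is $t_i(0)$.

**(F2)** (Vergne [V1]; see also [Br, §§6–7].) Let $\mathcal M^\theta\subset\mathcal M$ consist of the triples $T=(k,ia,ib)$ with $k\in\mathfrak k$ and $a,b\in\mathfrak p$. The maps
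$$T\mapsto x=k+a,\qquad T\mapsto v=a+ib$$
are bijections onto $\mathcal N_{\mathbb R}$ and $\mathcal N_{\mathfrak p}$. The resulting map $\mathcal V:x\mapsto v$ is $K\times\mathbb R_{>0}$-equivariant. It restricts to a diffeomorphism $O\to E$ for each Kostant–Sekiguchi pair.

**(F3)** (Brylinski [Br, §§7–8].) Transport $\lambda$ to $E$ by $\mathcal V$. Then $d\lambda$ is a Kähler form for the natural complex structure of $E$, invariant under the scalars $U(1)$. Its metric $g$ is the restriction of the metric in (F1), up to a positive constant.

With our conventions the sign in (F3) is positive. Indeed, on a solution $T/(1+s)$ one has $iv=[-k,v]$, so $\lambda(iv)=|k|^2>0$.

### 5.2. Continuity across orbits

**Lemma 4.** *There is $\kappa>0$ such that every $T\in\mathcal M^\theta$ satisfies*
$$|T(s)|\le\frac{|T(0)|}{1+\kappa s|T(0)|}. \tag{6}$$
*Both bijections in (F2) are homeomorphisms. Hence so is $\mathcal V:\mathcal N_{\mathbb R}\to\mathcal N_{\mathfrak p}$.*

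**Proof.** For $N(s)=|T(s)|^2$, Nahm's equations give
$$\dot N=-6\langle T_1,[T_2,T_3]\rangle,\qquad \ddot N=6\sum_{i<j}|[T_i,T_j]|^2 .$$
The triples $(k,ia,ib)$ with $k+a$ and $a+ib$ nilpotent form a closed cone, which contains every $T(s)$. If the members of such a triple commute, then both nilpotent elements are also semisimple, so the triple vanishes. Compactness of the unit sphere gives $\ddot N\ge6\kappa^2N^2$ for a uniform $\kappa>0$.

Since $N$ is convex and tends to $0$, we have $\dot N\le0$ and $\dot N\to0$. So $\dot N^2-4\kappa^2N^3$ is nonincreasing with limit $0$, and is therefore nonnegative. For $T\ne0$ this says $(N^{-1/2})'\ge\kappa$, which proves (6).

Next we show that $\mathcal M^\theta$ is closed. If $T$ is a limit of points of $\mathcal M^\theta$, then by continuous dependence its solution exists for all $s\ge0$ and satisfies (6). Thus $A(\tau)=e^\tau T(e^\tau)$ is bounded. It is a gradient trajectory of the polynomial
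$$\tfrac12|A|^2-\langle A_1,[A_2,A_3]\rangle .$$
Bounded gradient trajectories of real analytic functions converge [Ł]. Hence $T\in\mathcal M^\theta$.

Nilpotence gives $B(x,x)=B(v,v)=0$. So $|k|=|a|=|b|$, and
$$|x|^2=|v|^2=\tfrac23|T|^2. \tag{7}$$
Both continuous bijections in (F2) are therefore proper, and hence are homeomorphisms. ∎

### 5.3. The instanton potential

On a nonzero orbit $E$, let $\mathsf E$ be the Euler field and $R=J\mathsf E$. We have $\lambda=\iota_{\mathsf E}d\lambda$. Put
$$\rho=2\lambda(R)=2g(\mathsf E,\mathsf E)>0 .$$
This function is $K$-invariant and satisfies $\rho(zv)=|z|\rho(v)$ for $z\in\mathbb C^*$. From $\mathcal L_R\lambda=0$ we get $\iota_Rd\lambda=-\frac12d\rho$. Thus
$$\lambda(w)=d\lambda(\mathsf E,w)=d\lambda(R,Jw)=d^c\rho(w).$$

Take $V=\mathfrak p_{\mathbb C}$ and $Y=\mathbb P(\mathcal N_{\mathfrak p})$ in §2, and define $u=\log(\rho^2/|v|^2)$ on $Y$. Pulling forms back from the sphere by radial projection, we have
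$$\lambda=\tfrac12\rho\,\alpha_u,\qquad \lambda_0=\tfrac12|v|^2\alpha . \tag{8}$$

On a minimal orbit $u$ is constant, and (8) already gives Kostant's theorem. In general $u$ is neither constant nor smooth across orbits. For example, on a principal orbit of $\mathfrak{sl}_2(\mathbb R)^2$, the function $\rho$ is proportional to $|v_1|+|v_2|$.

**Lemma 5.** *The function $u$ is a potential.*

**Proof.** *Continuity.* Along a Nahm solution, $\dot v=-i[k,v]$. So $v(s)$ stays in $E$, and by equivariance of $\mathcal V$,
$$\frac d{ds}\rho(v(s))=2\,d^c\rho([k,v])=2B(x,k)=-2|k|^2 .$$
By (F1), $sv(s)$ converges within the complex orbit containing $E$. Since $E$ is a component of the intersection of that orbit with $\mathfrak p_{\mathbb C}$, the limit lies in $E$. Hence $\rho(v(s))=s^{-1}\rho(sv(s))\to0$, and
$$\rho(v)=\frac23\int_0^\infty|T(s)|^2\,ds .$$
By Lemma 4, $T(0)$ depends continuously on $v\in\mathcal N_{\mathfrak p}$. Bound (6) and dominated convergence show that $\rho$ is continuous on $\mathcal N_{\mathfrak p}\setminus\{0\}$. So $u$ is continuous. In particular, $\rho/|v|$ lies between two positive constants.

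*Positivity.* Let $v\in E$ with $|v|=1$, and let $w\in T_vE$ be represented by $t$ as in (F1). By (6) and (7), $|T(s)|\le\sqrt{3/2}$. The linear equations in (F1) then give $|\dot t|\le C|t|$, with $C$ depending only on $(\mathfrak g,B)$. Therefore
$$\int_0^\infty|t|^2ds\ge\frac{|t(0)|^2}{2C}\ge\frac{|w|^2}{2C}.$$
So $g(w,w)\ge c_1|w|^2$ for a uniform $c_1>0$.

Every tangent vector to $\mathbb P(E)$ has a lift $w$ with $d\rho(w)=d\rho(Jw)=0$. For this lift,
$$\omega_u(w,Jw)=\frac{2g(w,w)}{\rho(v)},$$
while
$$\big(\omega+Q(u)\big)(w,Jw)=\big(dd^c\log|v|^2+Q(\log|v|^2)\big)(w,Jw)=2|w|^2 .$$
Since $\rho$ is bounded on $\hat Y$, the function $u$ is $c$-positive for some $c>0$. ∎

### 5.4. Proofs of Theorem A and the Corollary

We may assume $\mathcal N_{\mathfrak p}\ne\{0\}$. By Lemma 5 and Theorem B there is an admissible $F$ with $F^*\alpha_u=\alpha$. Define
$$\Psi(v)=\sqrt{\rho(v)}\;F^{-1}(v/|v|),\qquad \Psi(0)=0,\qquad \Phi=\Psi\circ\mathcal V .$$
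The function $\rho/|v|$ is continuous and positive on the compact space $Y$, and smooth on each orbit. So $\Psi$ is a $K$-equivariant homeomorphism of $\mathcal N_{\mathfrak p}$ that restricts to a diffeomorphism of each $E$. It satisfies $\Psi(tv)=\sqrt t\,\Psi(v)$ for $t>0$. By (8),
$$\Psi^*\lambda_0=\tfrac12\rho\,(F^{-1})^*\alpha=\tfrac12\rho\,\alpha_u=\lambda .$$
Together with (F2) and Lemma 4, this proves that $\Phi$ is an equivariant homeomorphism with properties 1 and 2.

For property 3, evaluate $\Phi^*\lambda_0=\lambda$ on the field generated by $\xi\in\mathfrak k$. If $\Phi(x)=a+ib$, this gives
$$B(x,\xi)=\tfrac12\big(B(a,[\xi,b])-B(b,[\xi,a])\big)=B([b,a],\xi).$$
This proves Theorem A.

For the Corollary, let $L$ be the set of unit vectors in $E$. With the connection $\alpha/2\pi$, it is a prequantum circle bundle over $(\mathbb P(E),\omega/2\pi)$ in Kostant's normalization. The map $v\mapsto(v/|v|,\ \pi|v|^2)$ identifies $(E,\lambda_0)$ with $(L\times\mathbb R_{>0},\ r\alpha/2\pi)$. Composing with $\Phi$ identifies $O$ with the symplectic induction of $\mathbb P(E)$.

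The required action of $G$ is $h\cdot v=\Phi(\mathrm{Ad}_h\Phi^{-1}v)$. Its moment map on each orbit is $\Phi^{-1}$. ∎

## References

[Bie] R. Bielawski, *Lie groups, Nahm's equations and hyperkähler manifolds*, arXiv:math/0509515.

[Biq] O. Biquard, *Sur les équations de Nahm et la structure de Poisson des algèbres de Lie semi-simples complexes*, Math. Ann. 304 (1996).

[Br] R. Brylinski, *Instantons and Kaehler geometry of nilpotent orbits*, arXiv:math/9811032.

[CN] T.-H. Chen and D. Nadler, *Real and symmetric matrices*, arXiv:2006.10279.

[D] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.

[EG] Y. Eliashberg and M. Gromov, *Convex symplectic manifolds*, Proc. Sympos. Pure Math. 52, Part 2 (1991).

[Ki] D. R. King, *Complexity of nilpotent orbits and the Kostant–Sekiguchi correspondence*, arXiv:math/0303096.

[Ko] B. Kostant, *Minimal coadjoint orbits and symplectic induction*, arXiv preprint, December 2003.

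[Kr] P. B. Kronheimer, *Instantons and the geometry of the nilpotent variety*, J. Differential Geom. 32 (1990).

[Ł] S. Łojasiewicz, *Sur les trajectoires du gradient d'une fonction analytique*, Seminari di Geometria 1982–1983, Bologna (1984).

[M] J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965).

[S] J. Sekiguchi, *Remarks on real nilpotent orbits of a symmetric pair*, J. Math. Soc. Japan 39 (1987).

[SV] W. Schmid and K. Vilonen, *On the geometry of nilpotent orbits*, arXiv:math/0410033.

[Ve] J.-L. Verdier, *Stratifications de Whitney et théorème de Bertini–Sard*, Invent. Math. 36 (1976).

[V1] M. Vergne, *Instantons et correspondance de Kostant–Sekiguchi*, C. R. Acad. Sci. Paris 320 (1995), 901–906.

[V2] M. Vergne, *Quantization of algebraic cones and Vogan's conjecture*, Pacific J. Math. 182 (1998), 113–135.
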